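\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{microtype, fullpage}
\usepackage{hyperref}

\title{The isoperimetric profile of Hamming balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{claim}{Claim}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\avg}{avg}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\begin{document}

\maketitle

\begin{abstract}
We determine the minimum vertex boundary of a set of given size that occupies at most half of the $n$-dimensional Hamming ball of radius $R\le n/2$. The answer is correct up to an absolute constant factor for all values of the parameters, and up to a factor $1+o(1)$ as $R\to\infty$. Unless the density of the set is exponentially small in $R$, it is an explicit multiple of the Gaussian isoperimetric function. The proofs rest on a comparison between the degrees of two coordinates.
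\end{abstract}

\section{Introduction}

How many vertices must be deleted from a graph in order to cut off a prescribed number of vertices from the rest? For the hypercube $Q_n$ this isoperimetric question was settled by Harper~\cite{harper}, and the optimal sets are Hamming balls. Here we ask the same question inside a Hamming ball.

Let $\B=\B_n(R)$ be the family of subsets of $[n]$ with at most $R$ elements, regarded as an induced subgraph of $Q_n$. The \emph{vertex boundary} $\bd\A$ of $\A\subseteq\B$ consists of the members of $\B\setminus\A$ adjacent to a member of $\A$. The \emph{isoperimetric profile} of $\B$ is
\[
  b(m):=\min\{\abs{\bd\A} : \A\subseteq\B,\ \abs{\A}=m\}.
\]
Jiang and Yehudayoff~\cite{JY} proved that
\begin{equation}\label{eqn:JY}
  \abs{\bd\A}\ge\frac{\delta^{3/2}}{18\sqrt n}\min(\abs{\A},\abs{\B\setminus\A})
\end{equation}
whenever $\delta\in(0,1/2)$, $n\ge n_0(\delta)$, $R\le n/2$, and both $\A$ and $\B\setminus\A$ have at least $\abs{\B_n(\floor{\delta n})}$ members. These hypotheses force $R$ to be linear in $n$. They also showed that \eqref{eqn:JY} has the right order when the density of $\A$ is bounded away from $0$ and $1$. We know of no later improvement.

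We first find the order of the profile with no lower bound on the radius or the size. Given $1\le m\le\abs{\B}/2$, define $\rho,\alpha,\gamma$ and a real number $k\ge1$ by
\[
  \rho:=\min\left(\frac Rn,\frac12\right),\qquad \alpha:=\frac{m}{\abs{\B}},\qquad \gamma:=\log\frac1\alpha,\qquad m=\binom{R+k-1}{R}.
\]
Logarithms are natural. Note that $k\le n+1$, because $\abs{\B}\le\binom{n+R}{R}$.

\begin{theorem}[Order of the profile]\label{thm:order}
  For all $1\le R\le n/2$ and $1\le m\le\abs{\B}/2$,
  \[
    b(m)=\Theta\left(\frac Rk\min\Bigl(1,\sqrt{\gamma/R}\Bigr)\,m\right),
  \]
  where the implied constants are absolute.
\end{theorem}

Our main result identifies the leading constant. It involves three quantities.
\begin{enumerate}
  \item The \emph{Gaussian isoperimetric function} is $I:=\varphi\circ\Phi^{-1}$, where $\varphi$ and $\Phi$ are the standard normal density and distribution function.
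  \item A \emph{pair} is a point $\lambda=(\lambda_0,\lambda_1)$ with $0\le\lambda_0<\rho<\lambda_1<1$. Write $\rho=\theta\lambda_1+(1-\theta)\lambda_0$ and $H(x):=-x\log x-(1-x)\log(1-x)$, and put
  \[
    c(\lambda):=\frac{\lambda_1-\lambda_0}{1-\lambda_1},\qquad
    F(\lambda):=H(\rho)-\theta H(\lambda_1)-(1-\theta)H(\lambda_0).
  \]
  Let $g_*$ be the infimum of $c(\lambda)$ over the pairs with $nF(\lambda)\ge\gamma$.
  \item The \emph{Kruskal--Katona function} $\KK_r(m)$ is the least size of the lower shadow of a family of $m$ sets of size $r$.
\end{enumerate}

\begin{theorem}[Asymptotics of the profile]\label{thm:main}
  Consider a sequence of triples $(n,R,m)$ with $R\to\infty$, $R\le n/2$ and $1\le m\le\abs{\B}/2$.
  \begin{enumerate}
    \item[(i)] If $\gamma=o(R)$, then $\displaystyle b(m)\sim2\sqrt{\frac{\rho}{(1-\rho)n}}\,I(\alpha)\abs{\B}$.
    \item[(ii)] If $\gamma=\Omega(R)$ and $k=\Omega(n)$, then $b(m)\sim g_*m$.
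    \item[(iii)] If $k=o(n)$, then $b(m)\sim\KK_R(m)$.
  \end{enumerate}
  Part (i) also holds for $n/2<R\le n$.
\end{theorem}

Every such sequence has a subsequence of one of the three types, so no range of sizes is left out. Nothing is assumed about how fast $R$ grows with $n$.

Guided by the isoperimetric problem in a Gaussian half-space, Jiang and Yehudayoff suggested that the optimal sets in $\B$ should resemble $\{X\in\B:\abs{X\cap Y}-\abs{X\setminus Y}\ge t\}$ with $\abs{Y}=n/2$. Our proof of (i) shows that these sets are asymptotically optimal in that range when $t\equiv R\pmod 2$. In (ii) the optimum is approached by sets of the same form with $\abs{Y}\approx\theta n$, and in (iii) by colexicographic initial segments of the outermost layer.

The lower bound in (i) comes from an inequality that is valid in every dimension.

\begin{theorem}[Gaussian estimate]\label{thm:gauss}
  There is an absolute constant $C$ such that for all $1\le R\le n$ and $L\ge1$, every $\A\subseteq\B$ of size $\alpha\abs{\B}$, $0\le\alpha\le1$, satisfies
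  \[
    \abs{\bd\A}\ge\frac{2\rho\,\bigl(I(\alpha)-\varphi(L)\bigr)}{\sqrt{\rho(1-\rho)n}+CL}\abs{\B}.
  \]
\end{theorem}

In particular, we obtain the optimal form of \eqref{eqn:JY}.

\begin{corollary}\label{cor:cheeger}
  For all $1\le R\le n$ and $\A\subseteq\B$, we have $\abs{\bd\A}=\Omega(\sqrt R/n)\min(\abs{\A},\abs{\B\setminus\A})$. As $R\to\infty$,
  \[
    \abs{\bd\A}\ge\left(\sqrt{8/\pi}-o(1)\right)\sqrt{\frac{\rho}{(1-\rho)n}}\min(\abs{\A},\abs{\B\setminus\A}),
  \]
  and the constant $\sqrt{8/\pi}$ is best possible.
\end{corollary}

The argument in~\cite{JY} treats the ball layer by layer. We instead use the fact that fixing a coordinate turns a Hamming ball into a smaller one. The effect of fixing a coordinate is controlled by the following observation.

\begin{proposition}[Degree comparison]\label{prop:degree}
  For every $\A\subseteq\B$ and $i,j\in[n]$,
  \[
    \abs{\{X\in\A:i\in X\}}-\abs{\{X\in\A:j\in X\}}\le\abs{\{X\in\bd\A:i\notin X\}}.
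  \]
\end{proposition}

We prove Theorem~\ref{thm:gauss} in Section~\ref{sec:gauss} by induction on the dimension. This follows the approach of Christofides, Ellis and Keevash~\cite{CEK} to a single layer. The idea of selecting the coordinate on which to induct comes from~\cite{JY}, and the use of the identity $II''=-1$ in an induction goes back to Bobkov~\cite{bobkov}. The lower bound in (ii) is proved in Section~\ref{sec:entropy} by exposing a random member of $\A$, and the constructions are in Section~\ref{sec:sharp}.

Among related work, two-block extremal sets as in (ii) appear in a different isoperimetric problem of Barvinok and Samorodnitsky~\cite{BS}. Chen, Chen and Zhang~\cite{CCZ} recently proved Talagrand-type inequalities for weakly dependent measures on the whole cube and for balanced layers, and Zeng~\cite{zeng} found the asymptotic edge isoperimetric profile of a fixed layer.

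\begin{remark}
  Sets larger than $\abs{\B}/2$ reduce to smaller ones through the identity $b(\abs{\B}-m)=\min\{s\le m:b(m-s)\le s\}$. Indeed, both sides equal the least $s$ for which $\B$ splits into parts of sizes $\abs{\B}-m$, $s$ and $m-s$ with no edge between the first and the last. We do not determine $b(m)$ exactly, nor its leading constant for bounded $R$, and for $R>n/2$ our asymptotic formula covers only the range (i).
\end{remark}

\section{Lower bounds for Hamming balls}\label{sec:ball}

Write $N(\A):=\A\cup\bd\A$. Let $\cS(r)$ be the family of $r$-subsets of $[n]$, let $\A_r:=\A\cap\cS(r)$, and let $\bd^-$ and $\bd^+$ denote lower and upper shadows. In statements about sequences we pass to subsequences freely, and implied constants may depend on the sequence. We use the following classical facts.
\begin{itemize}
  \item (Normalized matching) $\abs{\bd^+\A_r}\ge\frac{n-r}{r+1}\abs{\A_r}$. For $R\le n/2$, summing over $r<R$ gives
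  \begin{equation}\label{eqn:interior}
    \abs{\A\setminus\A_R}\le2\rho\abs{N(\A)}.
  \end{equation}
  \item (Kruskal~\cite{kruskal}, Katona~\cite{katona}) The first $m$ sets of size $R$ in the colexicographic order have a lower shadow of size $\KK_R(m)$. Hence $b(m)\le\KK_R(m)$ for $m\le\binom nR$.
  \item (Lov\'asz~\cite[Ex.~13.31(b)]{lovasz}) If $j=\binom xR$ with $x\ge R$ real, then $\KK_R(j)\ge\binom{x}{R-1}$. Hence $\KK_R(j)\ge Rj/k$ for all $j\le m$.
  \item (Harper~\cite{harper}) If $\abs{\A}\le\abs{\B_n(j)}$, then some subfamily of $\B_n(j)$ of size $\abs{\A}$ has a closed neighborhood in $Q_n$ no larger than that of $\A$.
  \item (Entropy bounds) $\binom nr=\Omega\bigl(e^{nH(r/n)}/\sqrt{r+1}\bigr)$ and $\abs{\B}\le e^{nH(\rho)}$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
  Assume $i\ne j$, and let $Z\subseteq[n]\setminus\{i,j\}$ have fewer than $R$ elements. If $Z\cup\{i\}\in\A$ and $Z\cup\{j\}\notin\A$, then $Z$ or $Z\cup\{j\}$ lies in $\bd\A$. Both sets avoid $i$, and each determines $Z$.
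\end{proof}

Small sets are handled by the next two lemmas.

\begin{lemma}\label{lem:KK}
  For $r\ge1$, the function $\KK_r$ is nondecreasing and subadditive, and $\KK_r(j)\le\KK_{r+1}(j)\le\KK_r(j)+j$. Moreover $\KK_R(m)\le4Rm/k$, and $\KK_R(m)\sim Rm/k$ if $R,k\to\infty$.
\end{lemma}

\begin{proof}
  Monotonicity is clear, and placing two families on disjoint ground sets gives subadditivity. Adding one new element to all members of a family gives $\KK_{r+1}(j)\le\KK_r(j)+j$. Next take an optimal family of $j$ sets of size $r+1$, and an element lying in $j_1\ge1$ of them. Counting the shadow sets with and without this element gives $\KK_{r+1}(j)\ge\KK_r(j_1)+\KK_{r+1}(j-j_1)$. This is at least $\KK_r(j)$ by induction on $j$ and subadditivity.

  For an integer $1\le k'\le k$, put $m':=\binom{R+k'-1}{R}$. Then
  \[
    \KK_R(m)\le\lceil m/m'\rceil\KK_R(m')\le(m+m')R/k'.
  \]
  The choice $k'=\floor{k}$ gives the bound $4Rm/k$. The choice $k'=\floor{(1-\eps)k}$ gives the asymptotic formula, since then $m'/m=\prod_{j=0}^{R-1}\frac{k'+j}{k+j}\le(1-\eps/2)^{\min(R,k)}$.
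\end{proof}

\begin{lemma}\label{lem:small}
  Let $1\le R\le n/2$, let $\A\subseteq\B$ have size $m=\binom{R+k-1}{R}\ge1$, and put $g:=\abs{\bd\A}/m$. Then
  \begin{equation}\label{eqn:small}
    g\ge\frac R{2k}-1\qquad\text{and}\qquad g\ge\frac Rk\left(1-\frac{2(k+R)^2}{kn}\right).
  \end{equation}
  In particular, $g\ge R/(4k)$ if $k\le n/100$. Furthermore, for every integer $1\le w\le R$,
  \begin{equation}\label{eqn:window}
    \KK_R(m)\le(1+2/w)(1+g)m+wm.
  \end{equation}
\end{lemma}

\begin{proof}
  For $j<R$, complementation and Lemma~\ref{lem:KK} give
  \begin{equation}\label{eqn:upper}
    \abs{\bd^+\A_j}\ge\KK_{n-j}(\abs{\A_j})\ge\KK_R(\abs{\A_j})\ge R\abs{\A_j}/k.
  \end{equation}
  Also $\abs{\bd^-\A_R}\ge R\abs{\A_R}/k$. With $m':=\abs{\A\setminus\A_R}$, we get $\abs{N(\A)}\ge\frac Rk\max(m',m-m')$, and the first bound in \eqref{eqn:small} follows. For the second we may assume $g\le R/k$. Then $m'\le2\rho(1+R/k)m$ by \eqref{eqn:interior}, and so
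  \[
    gm\ge\frac Rk(m-m')-m'\ge\left(\frac Rk-2\rho\Bigl(1+\frac Rk\Bigr)^2\right)m,
  \]
  as required. When $k\le n/100$, use the first bound if $R\ge4k$ and the second otherwise.

  For \eqref{eqn:window}, choose $r\in\{R-w,\dots,R-1\}$ such that $\cS(r)\cup\cS(r+1)$ contains at most a $2/w$ fraction of $N(\A)$. The shadows $\bd^+\A_j$ for $j\le r$ and $\bd^-\A_j$ for $j>r$ cover these two layers at most twice and the other layers at most once. So their sizes add up to at most $(1+2/w)\abs{N(\A)}$. For $j>r$, Lemma~\ref{lem:KK} gives $\KK_R(\abs{\A_j})\le\abs{\bd^-\A_j}+w\abs{\A_j}$. Now \eqref{eqn:upper} and subadditivity finish the proof.
\end{proof}

We now derive most of the lower bounds, assuming Theorem~\ref{thm:gauss}.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:order} and Theorem~\ref{thm:main}(i),(iii)]
  Let $\A$ have density $\alpha$, where $\min(\alpha,1-\alpha)=e^{-\gamma}$. Recall that $I(\alpha)=\Theta(e^{-\gamma}\sqrt\gamma)$. The positive solution of $\varphi(L)=I(\alpha)/2$ satisfies $1\le L=O(\sqrt\gamma)$. Thus Theorem~\ref{thm:gauss} gives, for all $1\le R\le n$,
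  \begin{equation}\label{eqn:rough}
    \abs{\bd\A}=\Omega\left(\rho\min\bigl(1,\sqrt{\gamma/R}\bigr)\right)\min(\abs{\A},\abs{\B\setminus\A}).
  \end{equation}
  This is the lower bound in Theorem~\ref{thm:order} when $k>n/100$, and Lemma~\ref{lem:small} covers $k\le n/100$.

  For (i), apply Theorem~\ref{thm:gauss} with $L:=(\gamma R)^{1/4}$. Then $L=o(\sqrt R)$ and $\varphi(L)=o(\alpha)$, while $\rho(1-\rho)n=\Theta(R)$.

  For (iii), suppose first that $R/k$ is bounded. Then $k\to\infty$, and \eqref{eqn:small} and Lemma~\ref{lem:KK} give $b(m)\ge(1-o(1))Rm/k\sim\KK_R(m)$. If $R/k\to\infty$, take $w:=\floor{\sqrt{R/k}}$. Then $w\to\infty$, and $w=o(g)$ by \eqref{eqn:small}. So \eqref{eqn:window} reads $\KK_R(m)\le(1+o(1))gm$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cheeger}]
  The first bound follows from \eqref{eqn:rough}, and so does the second if $\gamma\to\infty$. If $\gamma$ is bounded, use Theorem~\ref{thm:gauss} with $L=R^{1/4}$ and the inequality $I(\alpha)\ge\sqrt{2/\pi}\min(\alpha,1-\alpha)$, which holds by concavity. Optimality is the case $m=\floor{\abs{\B}/2}$ of Theorem~\ref{thm:main}(i).
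\end{proof}

\section{Gaussian estimate}\label{sec:gauss}

In this section $\B_n(R)$ means the whole cube when $R>n$. The induction is phrased in terms of
\[
  v=v(n,R):=\frac{\abs{\B_n(R+1)}}{\abs{\B_n(R)}}\qquad\text{and}\qquad u=u(n,R):=\frac{n+1}{\min(R,n)+1}.
\]
The subscripts $0$ and $1$ denote values at $(n-1,R)$ and $(n-1,R-1)$ respectively. Let $X$ be uniform in $\B$, and put $p:=\Pr(1\in X)$ and $q:=1-p$. The elementary facts below are checked in Appendix~\ref{sec:parameters}.

\begin{lemma}\label{lem:parameters}
  For $1\le R\le n$, the following hold.
  \begin{enumerate}
    \item[(a)] $R/(2n)\le p\le\rho$ and $p\ge\rho-O(\sqrt R/n)$.
    \item[(b)] $v_1=q/p\le4u$, \ $qv_0+pv_1=v$, and $0\le v_1-v_0\le v/(pqn)$.
    \item[(c)] $(1-2/n)v\le v_0\le v_1\le(1+2/R)v$ and $(1-1/n)u\le u_0\le u_1\le(1+1/R)u$.
    \item[(d)] $(1-t)u_0+tu_1\le u$ for $0\le t\le R/n$.
  \end{enumerate}
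\end{lemma}

Call $f\colon\B\to\{0,\frac12,1\}$ a \emph{separation} if no edge joins $f^{-1}(0)$ to $f^{-1}(1)$. Put $a:=\E f(X)$ and $\beta:=\Pr(f(X)=\frac12)$. Let $a_i^0,\beta_i^0$ be the same quantities conditioned on $i\notin X$, and $a_i^1,\beta_i^1$ those conditioned on $i\in X$. With $\delta_i:=a-a_i^0$ and $\bar\delta:=\frac1n\sum_i\delta_i$, we have
\begin{equation}\label{eqn:delta}
  a_i^1=a+v_1\delta_i,\qquad q\delta_i=\E\bigl[(f(X)-a)1_{i\in X}\bigr],\qquad nq\bar\delta=\E\bigl[(f(X)-a)\abs{X}\bigr].
\end{equation}

\begin{lemma}\label{lem:sections}
  Every separation satisfies $\delta_i-\delta_j\le(\beta_i^0+\beta_j^0)/2$ for all $i,j$, and $\abs{\bar\delta}\le\beta/(4q)$.
\end{lemma}

\begin{proof}
  Apply Proposition~\ref{prop:degree} to $f^{-1}(1)$ with $(i,j)$ and to $f^{-1}(0)$ with $(j,i)$. Both boundaries lie in $f^{-1}(\frac12)$. Adding the two inequalities and dividing by $2q\abs{\B}$ gives the first assertion.

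  Let $f_r$ be the mean of $f$ on $\cS(r)$, and let $s_r$ be the density of $f^{-1}(\frac12)$ in $\cS(r)$. Averaging over the edges between two consecutive layers gives $\abs{f_{r+1}-f_r}\le(s_r+s_{r+1})/2$. Put $\tau_r:=\sum_{j\le r}(pn-j)\binom nj$. Since $\E\abs{X}=pn\le n/2$, we have $\tau_{-1}=\tau_R=0$, and for $0\le r\le R$,
  \[
    0\le\tau_r\le\sum_{j\le r}\left(\frac n2-j\right)\binom nj=\frac{n-r}2\binom nr=\frac{r+1}2\binom n{r+1}.
  \]
  Hence $\tau_{r-1}+\tau_r\le\frac n2\binom nr$. Summation by parts in \eqref{eqn:delta} gives
  \[
    nq\abs{\bar\delta}\abs{\B}=\abs{\sum_{r<R}(f_{r+1}-f_r)\tau_r}\le\frac12\sum_{r\le R}s_r(\tau_{r-1}+\tau_r)\le\frac n4\beta\abs{\B}.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
  We replace $I$ by a Lipschitz function. With $\eta:=\Phi(-L)$, set
  \[
    J(x):=\frac{I(\eta+(1-2\eta)x)-I(\eta)}{1-2\eta},\qquad 0\le x\le1.
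  \]
  Because $I'=-\Phi^{-1}$ and $II''=-1$, the function $J$ is concave, vanishes at $0$ and $1$, and satisfies
  \[
    0\le J\le1,\qquad\abs{J'}\le L,\qquad JJ''\ge-1,\qquad J\ge I-\varphi(L).
  \]
  Let $K\ge24$ be a large absolute constant. We show by induction on $n$ that, for all $0\le R\le n$, every separation satisfies
  \begin{equation}\label{eqn:induction}
    \beta\ge J(a)/z,\qquad\text{where }z:=y+KLu\text{ and }y:=\tfrac12\sqrt{nv}.
  \end{equation}
  If $R=0$ or $n\le3$, then $\B$ is connected and has at most $8$ vertices. So either $a\in\{0,1\}$ or $\beta\ge1/8$, and \eqref{eqn:induction} holds.

  Now let $R\ge1$ and $n\ge4$. Abbreviate $J(a)$ and $J'(a)$ to $J$ and $J'$, and suppose for a contradiction that $\beta<J/z$. Put
  \[
    \eps:=Lu/z\le1/24\qquad\text{and}\qquad\xi:=12\eps+1/R.
  \]
  The induction hypothesis gives $\beta_i^0\ge J(a_i^0)/z_0$ and $\beta_i^1\ge J(a_i^1)/z_1$. By Lemma~\ref{lem:parameters}(c),
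  \begin{equation}\label{eqn:z}
    (1-2/n)z\le z_0\le z_1\le(1+1/R)z.
  \end{equation}

  \begin{claim}\label{claim:regular}
    For every $i$, we have $J(x)\ge(1-12\eps)J$ for all $x$ between $a_i^0$ and $a_i^1$, and $\beta_i^0\le(1+\xi)\beta$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:regular}]
    Since $\beta_j^0\le\beta/q\le2\beta$ for all $j$, Lemma~\ref{lem:sections} gives $\abs{\delta_i}\le3\beta$. So $a_i^0$ and $a_i^1$ are within $3v_1\beta\le12u\beta\le12\eps J/L$ of $a$, which proves the first assertion. It follows that $\beta_i^1\ge(1-12\eps)J/z_1\ge(1-\xi)\beta$. The second assertion now follows from $\beta=q\beta_i^0+p\beta_i^1$ and $p\le q$.
  \end{proof}

  We choose the coordinate for the induction at random.

  \begin{claim}\label{claim:choice}
    There is a distribution of $i\in[n]$ for which $\E_i\delta_i^2\le(1+\xi)^2\beta^2/4$ and $\E_i\delta_i$ lies between $0$ and $\bar\delta$.
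  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:choice}]
    If the $\delta_i$ are all positive or all negative, pick one of least absolute value, and use $\abs{\bar\delta}\le\beta/2$. Otherwise take $\delta_j\ge0\ge\delta_l$, and choose between $j$ and $l$ so that the mean is zero. The second moment is then $-\delta_j\delta_l\le(\delta_j-\delta_l)^2/4$. By Lemma~\ref{lem:sections} and Claim~\ref{claim:regular}, $\delta_j-\delta_l\le(1+\xi)\beta$.
  \end{proof}

  \paragraph{The inductive step.}
  We apply Taylor's theorem, bounding $J''$ by means of Claim~\ref{claim:regular}. Since $pv_1=q$ and $q+pv_1^2=v_1$,
  \[
    \beta\ge\frac{qJ(a_i^0)}{z_0}+\frac{pJ(a_i^1)}{z_1}
    \ge\frac{qJ-qJ'\delta_i}{z_0}+\frac{pJ+qJ'\delta_i}{z_1}-\frac{v_1\delta_i^2}{2(1-12\eps)Jz_0}.
  \]
  Average over $i$, and set $t:=p+q(J'/J)\E_i\delta_i$. Using $\beta<J/z$ and \eqref{eqn:z}, we obtain
  \begin{equation}\label{eqn:step}
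    \frac\beta J\ge\frac{1-t}{z_0}+\frac t{z_1}-\frac{vQ}{8z^3},\qquad\text{where }Q:=\frac{(1+2/R)(1+\xi)^2}{(1-12\eps)(1-2/n)}.
  \end{equation}

  \begin{claim}\label{claim:drift}
    We have $0\le t\le R/n$ and $(1-t)z_0+tz_1\le z-(1-2\eps)v/(8y)$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:drift}]
    The random variable $W:=1+(f(X)-a)J'/J$ has mean $1$, and $W\ge J(f(X))/J\ge0$ by concavity. By \eqref{eqn:delta} and Claim~\ref{claim:choice}, $t$ lies between $p$ and $\E[W\abs{X}]/n$. Both numbers are in $[0,R/n]$. Hence so is $t$, and Lemma~\ref{lem:parameters}(d) gives $(1-t)u_0+tu_1\le u$.

    Next, $\abs{t-p}\le L\beta/(4J)\le\eps/(4u)$ by Lemma~\ref{lem:sections}, and $upq\ge uR/(4n)\ge1/8$. So Lemma~\ref{lem:parameters}(b) gives $(1-t)v_0+tv_1\le(1+2\eps/n)v$. By concavity of the square root,
    \[
      (1-t)y_0+ty_1\le y\sqrt{\left(1-\frac1n\right)\left(1+\frac{2\eps}n\right)}\le y-(1-2\eps)\frac y{2n}.
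    \]
    It remains to note that $y/(2n)=v/(8y)$.
  \end{proof}

  By \eqref{eqn:step}, Claim~\ref{claim:drift} and the convexity of $1/x$,
  \[
    \frac\beta J\ge\frac1z+\frac v{8z^3}\left((1-2\eps)\frac zy-Q\right).
  \]
  Put $\omega:=Lu/y$, so that $(1-2\eps)z/y=1+(K-2)\omega$. Clearly $\eps\le\omega$, and $v\le4u$ gives $\omega\ge\sqrt{u/n}\ge1/(2R)$. Therefore $Q=1+O(\eps+1/R)=1+O(\omega)$, where the implied constants do not depend on $K$. For large $K$ we get $\beta\ge J/z$, a contradiction. This proves \eqref{eqn:induction}.

  \paragraph{Conclusion.}
  Given $\A$, let $f$ be $1$ on $\A$, $\frac12$ on $\bd\A$ and $0$ elsewhere. Then $a=\alpha+\beta/2$, so
  \[
    I(\alpha)-\varphi(L)\le J(\alpha)\le J(a)+L\beta/2\le(z+L/2)\beta.
  \]
  Lemma~\ref{lem:parameters}(a),(b) give $v\le q/p\le(1+O(R^{-1/2}))(1-\rho)/\rho$. Also $u\le1/\rho$ and $\rho n\le R$. Hence $2\rho(z+L/2)\le\sqrt{\rho(1-\rho)n}+O(L)$.
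\end{proof}

\section{Entropy estimate}\label{sec:entropy}

Throughout this section we work with a sequence as in Theorem~\ref{thm:main}(ii), and we assume that either $\rho\to0$ or $\rho=\Omega(1)$. Let
\[
  d(x):=x\log\frac x\rho+(1-x)\log\frac{1-x}{1-\rho}.
\]
This function is convex and satisfies $0\le d(x)\le(x-\rho)^2/(\rho(1-\rho))$. For every pair $\lambda$, we have $F(\lambda)=\theta d(\lambda_1)+(1-\theta)d(\lambda_0)$. The next lemma is verified in Appendix~\ref{sec:variational}.

\begin{lemma}\label{lem:variational}
  The following hold.
  \begin{enumerate}
    \item[(a)] $g_*=\Theta(\rho)$.
    \item[(b)] Suppose $c(\lambda)=O(\rho)$ and $F(\lambda)=\Omega(\rho)$. Then $\lambda_1-\rho$ and $\rho-\lambda_0$ are $\Theta(\rho)$, and $1-\lambda_1=\Omega(1)$. Moreover, for fixed $\eps\in(0,1)$, some pair $\lambda'$ has $c(\lambda')=(1+\eps)c(\lambda)$ and $F(\lambda')\ge F(\lambda)+\Omega(\eps\rho)$.
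    \item[(c)] For every pair $\lambda$ there is a pair $\lambda'$ with $\lambda_0'+\lambda_1'\le1$, $c(\lambda')\le c(\lambda)$ and $F(\lambda')\ge F(\lambda)$.
    \item[(d)] If numbers $x_i,x_i'\in[0,1]$ are uniformly $O(\rho)$ and $\avg_i\abs{x_i-x_i'}=o(\rho)$, then $\avg_i\abs{d(x_i)-d(x_i')}=o(\rho)$.
  \end{enumerate}
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(ii)]
  Let $\abs{\A}=m$ and $\abs{\bd\A}=gm$. By \eqref{eqn:rough} we have $g=\Omega(\rho)$, and we may assume that $g\le g_*=O(\rho)$. Fix $\eps\in(0,1)$, and put
  \[
    G:=(1+\eps)^2g\qquad\text{and}\qquad\Lambda:=\sup\{F(\lambda):c(\lambda)\le G\}.
  \]
  It is enough to prove that
  \begin{equation}\label{eqn:goal}
    \gamma\le n\Lambda+o(R),
  \end{equation}
  since Lemma~\ref{lem:variational}(b) then gives $g_*\le(1+\eps)^3g$ for large $R$.

  We first cut $\A$ between two layers. By \eqref{eqn:interior}, the family $\mathcal T:=\bd\A\cup(\A\setminus\A_R)$ has size $O(gm)$. So there are $w=O(1/\eps)$ and $r\in\{R-w,\dots,R-2\}$ such that $\cS(r)\cup\cS(r+1)$ contains at most $\eps gm$ members of $\mathcal T$. The boundary sizes of $\A\cap\B_n(r)$ and $\A\setminus\B_n(r)$ then add up to at most $(1+\eps)gm$. Hence one of these two families, say $\A'$, is nonempty and satisfies
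  \[
    \abs{\bd\A'}\le(1+\eps)g\abs{\A'}.
  \]

  \paragraph{Case 1.} Suppose $\A'\subseteq\B_n(r)$. Then $\A'$ has the same boundary in $\B$ as in $Q_n$. Let $j\le R$ be minimal with $\abs{\B_n(j)}\ge m$. Harper's theorem and normalized matching give $1+(1+\eps)g\ge\frac{n-j}{j+1}$. Thus $j=\Omega(n)$, and so $\rho$ and $g$ are $\Omega(1)$. Since $m>\binom n{j-1}$,
  \[
    nH(\rho)-nH(j/n)\ge\gamma-O(\log n)>0.
  \]
  So $\lambda:=(j/n,1-j/n)$ is a pair with $nF(\lambda)\ge\gamma-o(R)$. It has $c(\lambda)=\frac{n-j}j-1\le(1+\eps)g+O(1/n)\le G$, which proves \eqref{eqn:goal}.

  \paragraph{Case 2.} Suppose that all members of $\A'$ have more than $R-w$ elements. Choose $X\in\A'$ uniformly, and expose its coordinates one at a time in an independent, uniformly random order. Fix $\eta\in(0,1)$, and stop after $T:=\floor{(1-\eta)n}$ steps.

  After $t$ steps, let $U_t$ be the set of unexposed coordinates, and put $R_t:=R-\abs{X\setminus U_t}$. Let $\A^t$ and $\mathcal E^t$ consist of the members of $\A'$ and $\bd\A'$, respectively, that agree with $X$ outside $U_t$. Restricted to $U_t$, the family $\A^t$ lies in a Hamming ball of radius $R_t$, and its boundary there is contained in $\mathcal E^t$. Put $g_t:=\abs{\mathcal E^t}/\abs{\A^t}$.

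  For $i\in U_t$, let $\phi_i$ and $\chi_i$ be the proportions of members of $\A^t$ and $\mathcal E^t$ that contain $i$, with $\chi_i:=\phi_i$ if $\mathcal E^t$ is empty. We suppress their dependence on $t$, and $\avg_i$ denotes the average over $U_t$. Proposition~\ref{prop:degree} gives
  \begin{equation}\label{eqn:bias}
    \phi_i-\phi_j\le g_t(1-\chi_i)\qquad\text{for all }i,j\in U_t.
  \end{equation}
  If $i$ is the next coordinate exposed, let $Z_t$ be $\log\frac{\phi_i}\rho$ if $i\in X$, and $\log\frac{1-\phi_i}{1-\rho}$ otherwise. Given the first $t$ steps, the mean of $Z_t$ is $d_t:=\avg_id(\phi_i)$.

  \begin{claim}\label{claim:path}
    With positive probability, all of the following hold.
    \begin{enumerate}
      \item[(1)] $g_t\le G$ for all $t\le T$.
      \item[(2)] Both $R_t/\abs{U_t}$ and $\avg_i\phi_i$ are $(1+o(1))\rho$, uniformly in $t\le T$.
      \item[(3)] $e_t:=g_t\avg_i\abs{\phi_i-\chi_i}\le Gn^{-1/4}$ for all but $o(n)$ values of $t<T$.
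      \item[(4)] $\sum_{t<T}(Z_t-d_t)=o(R)$.
    \end{enumerate}
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:path}]
    The sequence $g_t$ is a nonnegative supermartingale with $g_0\le G/(1+\eps)$. By the maximal inequality, (1) has probability at least $\eps/(1+\eps)$. We show that the other conditions remove only $o(1)$ from this probability.

    Given $X$, the ratio $\abs{X\cap U_t}/\abs{U_t}$ is a martingale starting at $\abs{X}/n\sim\rho$. Its variance at time $T$ is at most $\rho/\abs{U_T}\le\rho^2/(\eta R)$. Every member of $\A^t$, including $X$, has between $R_t-w$ and $R_t$ elements in $U_t$. So Kolmogorov's maximal inequality gives (2) with probability $1-o(1)$.

    For (3) we use the Hellinger affinity, in the manner of Kakutani~\cite{kakutani}. Given the first $t$ steps, the mean of $\sqrt{g_{t+1}}$ is
    \[
      \sqrt{g_t}\avg_i\left(\sqrt{\phi_i\chi_i}+\sqrt{(1-\phi_i)(1-\chi_i)}\right)\le\sqrt{g_t}\left(1-\tfrac12\avg_i(\phi_i-\chi_i)^2\right).
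    \]
    Hence $\E\sum_{t<T}\sqrt{g_t}\avg_i(\phi_i-\chi_i)^2\le2\sqrt G$, and so $\E\sum_{t<T}e_t^21_{g_t\le G}\le2G^2$. The expected number of $t$ with $g_t\le G$ and $e_t>Gn^{-1/4}$ is therefore at most $2\sqrt n$, and Markov's inequality applies.

    For (4), call $t$ \emph{tame} if $g_t\le G$ and $\avg_i\phi_i\le2\rho$. This is determined by the first $t$ steps. At a tame time, \eqref{eqn:bias} gives $\phi_i\le2\rho+G=O(\rho)$ for all $i$. So the conditional second moment of $Z_t$ is
    \[
      \avg_i\left(\phi_i\log^2\frac{\phi_i}\rho+(1-\phi_i)\log^2\frac{1-\phi_i}{1-\rho}\right)=O(\rho).
    \]
    Thus the sum of $Z_t-d_t$ over tame $t<T$ has mean zero and variance $O(R)$. Under (1) and (2) all times are tame, and Chebyshev's inequality gives (4).
  \end{proof}

  From now on we fix an outcome as in Claim~\ref{claim:path}.

  \begin{claim}\label{claim:sum}
    $\sum_{t<T}Z_t\le n\Lambda+o(R)$.
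  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:sum}]
    All times are tame, so $d_t=O(\rho)$ for every $t<T$. By (3) and (4), it suffices to show that $d_t\le\Lambda+o(\rho)$, uniformly over the $t$ with $e_t\le Gn^{-1/4}$.

    Put $x_0:=\min_i\phi_i$, and define $x_1$ by $x_1-x_0=G(1-x_1)$. By \eqref{eqn:bias}, $\phi_i-x_0\le G(1-\phi_i)+g_t\abs{\phi_i-\chi_i}$, and hence $\phi_i\le x_1+g_t\abs{\phi_i-\chi_i}$. So the numbers $\phi_i':=\min(\phi_i,x_1)$ differ from the $\phi_i$ by $o(\rho)$ on average. They satisfy
    \begin{equation}\label{eqn:range}
      \max_i\phi_i'-\min_i\phi_i'\le G\bigl(1-\max_i\phi_i'\bigr),
    \end{equation}
    and their mean is $\rho+o(\rho)$ by (2). We make the mean exactly $\rho$ by multiplying either all $\phi_i'$ or all $1-\phi_i'$ by a common factor at most $1$. This preserves \eqref{eqn:range} and moves each number by $o(\rho)$.

    Now either all $\phi_i'$ equal $\rho$, or their minimum and maximum form a pair $\lambda$ with $c(\lambda)\le G$. In both cases convexity gives $\avg_id(\phi_i')\le\Lambda$. Lemma~\ref{lem:variational}(d) completes the proof.
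  \end{proof}

  \begin{claim}\label{claim:end}
    $\abs{\A^T}\ge(c_0/\rho)^{R_T}$ for a constant $c_0>0$ independent of $\eta$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:end}]
    This is trivial if $\rho=\Omega(1)$. If $\rho\to0$, then $1\le R_T\le\abs{U_T}/2$ by (2). Write $\abs{\A^T}=\binom{R_T+k'-1}{R_T}$ with $k'\ge1$, so that $\abs{\A^T}\ge(k'/R_T)^{R_T}$. By (1) and Lemma~\ref{lem:small}, $k'\ge\min(\abs{U_T}/100,R_T/(4G))=\Omega(R_T/\rho)$.
  \end{proof}

  The conditional probabilities of the exposed values multiply to $\abs{\A^T}/\abs{\A'}$, and exactly $R-R_T$ of the exposed coordinates lie in $X$. Therefore
  \[
    \gamma\le nH(\rho)-\log\abs{\A'}=\sum_{t<T}Z_t+R_T\log\frac1\rho+(n-T-R_T)\log\frac1{1-\rho}-\log\abs{\A^T}.
  \]
  By Claims~\ref{claim:sum} and~\ref{claim:end}, the right hand side is at most $n\Lambda+O(\eta R)+o(R)$. As $\eta$ is arbitrary, \eqref{eqn:goal} follows.
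\end{proof}

\section{Sharpness}\label{sec:sharp}

Take $Y\subseteq[n]$ with $n_1:=\abs{Y}$ and $n_0:=n-n_1$ both positive. For $X\in\B$, write $x_1:=\abs{X\cap Y}$, $x_0:=\abs{X\setminus Y}$ and $D(X):=x_1-x_0$. For $t\equiv R\pmod2$, put
\[
  \M_t:=\{X\in\B:D(X)\ge t\}\qquad\text{and}\qquad\Sigma_t:=\{X\in\B:D(X)=t-1\}.
\]
Thus $\M_t$ is the intersection of $\B$ with a Hamming ball centered at $Y$, and $\bd\M_t\subseteq\Sigma_t$. For balanced $Y$ these are essentially the examples of~\cite{CEK,JY}. The parity condition keeps $\Sigma_t$ out of the outermost layer, and it yields an exact counterpart of Proposition~\ref{prop:degree}.

\begin{lemma}\label{lem:identity}
  $\displaystyle\sum_{X\in\Sigma_t}\left(1-\frac{x_1}{n_1}\right)=\sum_{X\in\M_t}\left(\frac{x_1}{n_1}-\frac{x_0}{n_0}\right)$.
\end{lemma}

\begin{proof}
  Let $i\in Y$ and $j\notin Y$. The number of members of $\M_t$ containing $i$, minus the number containing $j$, counts the sets $Z\subseteq[n]\setminus\{i,j\}$ with $\abs{Z}<R$ and $D(Z)\in\{t-1,t\}$. Send such a set to $Z$ if $D(Z)=t-1$, and to $Z\cup\{j\}$ otherwise. By parity $\Sigma_t$ has no member of size $R$, so this is a bijection onto $\{X\in\Sigma_t:i\notin X\}$. Now average over $i$ and $j$.
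\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(i)]
  Here we allow any $R\le n$. Choose $Y$ with $\abs{n_1-n_0}\le1$, let $X$ be uniform in $\B$, and put $\sigma^2:=\rho(1-\rho)n=\Theta(R)$ and $\alpha_t:=\Pr(X\in\M_t)$.

  Fix a matching with $\floor{n/2}$ edges between $Y$ and its complement, and let $h\le R$ be the number of edges with exactly one end in $X$. Condition on how many elements $X$ has in each edge and outside the matching. Then $D=D(X)$ is a sum of $h$ independent uniform signs, plus a constant in $\{-1,0,1\}$. By the entropy bounds, the law of $X$ is pointwise at most $O(\sqrt R)$ times the product measure with bias $\rho$. So for fixed $\eps>0$, Chernoff's inequality gives $\abs{h-\sigma^2}\le\eps\sigma^2$ with probability $1-e^{-\Omega_\eps(R)}$. Consequently $D/\sigma$ is asymptotically standard normal, and Hoeffding's inequality gives
  \begin{equation}\label{eqn:tail}
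    \Pr(D>s+1)\le\exp\left(-\frac{s^2}{2(1+\eps)\sigma^2}\right)+e^{-\Omega_\eps(R)}\qquad\text{for }s\ge0.
  \end{equation}

  \begin{claim}\label{claim:halfspace}
    If $\alpha_t=e^{-o(R)}$, then $\alpha_{t+2}\sim\alpha_t$. If also $\alpha_t\le1/2$, then $\abs{\Sigma_t}\le(2+o(1))(\rho/\sigma)I(\alpha_t)\abs{\B}$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:halfspace}]
    By \eqref{eqn:tail}, $t\le o(R)$. For a sum $W$ of $h=\Theta(R)$ signs and a possible value $s\le o(R)$,
    \[
      \frac{\Pr(W=s+2)}{\Pr(W=s)}=\frac{h-s}{h+s+2}\ge1-o(1).
    \]
    Iterating this any fixed number of times shows that $\Pr(W=s)=o(\Pr(W\ge s))$. Hence $\alpha_t-\alpha_{t+2}\le o(\alpha_t)+e^{-\Omega(R)}=o(\alpha_t)$.

    Next we show that $\E[D1_{D\ge t}]\le(1+o(1))\sigma I(\alpha_t)$. If $\alpha_t$ has a positive limit, this follows from asymptotic normality and $\E D^2=O(\sigma^2)$. If $\alpha_t\to0$, take $s:=(1+\eps)\sigma\sqrt{2\log(1/\alpha_t)}$. Integrating \eqref{eqn:tail} and using $D\le R$, we get
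    \[
      \E[D1_{D\ge t}]\le(s+1)\alpha_t+\E\max(D-s-1,0)\le(s+O(\sigma))\alpha_t\sim(1+\eps)\sigma I(\alpha_t).
    \]

    Now apply Lemma~\ref{lem:identity}. On the right, $x_1/n_1-x_0/n_0=2(D+O(1))/n$. On the left, $x_1=(\abs{X}+t-1)/2$, so $1-x_1/n_1\ge1-\rho-o(1)$ when $R\le n/2$. When $R>n/2$, the same holds up to $\eps$ outside a set of density $e^{-\Omega_\eps(n)}$, which is negligible. The claim follows because $\sigma/((1-\rho)n)=\rho/\sigma$.
  \end{proof}

  It remains to reach the size $m$ exactly. Fix a small $\eps>0$, and let $t\equiv R\pmod2$ be minimal with $\alpha_t\le(1-\eps)\alpha$. Claim~\ref{claim:halfspace} gives $m':=m-\abs{\M_t}\sim\eps m$. Define $\M'_s$ and $\Sigma'_s$ with $Y$ replaced by its complement, and choose $s\equiv R\pmod 2$ with $\abs{\M'_{s+2}}\le m'<\abs{\M'_s}$. Both sizes are asymptotic to $\eps m$. The families $\M_t$ and $\M'_s$ are opposite tails of $D$ that do not cover $\B$, so they are disjoint.

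  Enlarge $\M'_{s+2}$ to a family $\M'\subseteq\M'_s$ of size $m'$, adding the sets with $-D=s$ before those with $-D=s+1$. Then $\bd\M'\subseteq\Sigma'_s\cup\Sigma'_{s+2}$. By Claim~\ref{claim:halfspace},
  \[
    b(m)\le\abs{\bd(\M_t\cup\M')}\le(2+o(1))\frac\rho\sigma\bigl(I(\alpha)+2I(\eps\alpha)\bigr)\abs{\B}.
  \]
  Finally, $I(\eps\alpha)=O\bigl(\eps\sqrt{\log(1/\eps)}\bigr)I(\alpha)$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(ii)]
  Again assume that $\rho\to0$ or $\rho=\Omega(1)$, and fix $\eps\in(0,1)$. Lemma~\ref{lem:variational} provides a pair $\lambda$ with
  \[
    c(\lambda)\le(1+\eps)g_*,\qquad nF(\lambda)\ge\gamma+\Omega_\eps(R),\qquad\lambda_0+\lambda_1\le1.
  \]
  By part (b) of that lemma, $\theta$, $1-\theta$ and $1-\lambda_1$ are $\Omega(1)$. Put
  \[
    n_1:=\floor{\theta n},\qquad r_0:=\floor{\lambda_0n_0},\qquad r_1:=R-r_0,\qquad t:=r_1-r_0,\qquad\M:=\M_t.
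  \]
  For $j\in\{0,1\}$, let $\lambda_j':=r_j/n_j=\lambda_j+O(1/n)$ and $\kappa_j:=\lambda_j'/(1-\lambda_j')$.

  Let $\nu$ be the product measure with bias $\lambda_1'$ on $Y$ and $\lambda_0'$ elsewhere. It gives mass $\nu_0:=\exp(-n_0H(\lambda_0')-n_1H(\lambda_1'))$ to each set with $(x_0,x_1)=(r_0,r_1)$. If $r_0=0$, these are the only members of $\M$. Otherwise, every $X\in\M$ satisfies
  \[
    \nu(X)/\nu_0=(\kappa_0\kappa_1)^{-(R-\abs{X})/2}(\kappa_1/\kappa_0)^{(D(X)-t)/2}=\Omega(1),
  \]
  because $\kappa_0\le\kappa_1$ and $\kappa_0\kappa_1\le1+O(1/n)$. In both cases, Lemma~\ref{lem:variational}(d) gives
  \[
    \log\abs{\M}\le-\log\nu_0+O(1)=nH(\rho)-nF(\lambda)+o(R)\le\log m-\Omega_\eps(R).
  \]
  On the other hand, $\abs{\M}\ge\binom{n_0}{r_0}\binom{n_1}{r_1}=\Omega(1/(R\nu_0))$. So the uniform measure on $\M$ is pointwise at most $O(R)\nu$. By Chernoff's inequality, all but $o(\abs{\M})$ members of $\M$ have $\abs{x_0-r_0}+\abs{x_1-r_1}\le R^{2/3}$. The ratios $x_j/n_j$ are always $O(\rho)$, and $x_1\le r_1$ on $\Sigma_t$. Thus Lemma~\ref{lem:identity} gives
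  \[
    \abs{\bd\M}\le\frac{\lambda_1'-\lambda_0'+o(\rho)}{1-\lambda_1'}\abs{\M}\le(1+\eps+o(1))g_*\abs{\M}.
  \]

  We assemble a family of size $m$ from copies of $\M$ under permutations of $[n]$. All but $o(\abs{\M})$ members of $\M$ lie in layers of size at least $e^{-o(R)}\abs{\B}=e^{\Omega(R)}m$. This follows from the concentration above if $\rho=\Omega(1)$. If $\rho\to0$, it follows from \eqref{eqn:interior}, which puts almost all of $\M$ in $\cS(R)$. By averaging over permutations, every family of size at most $m$ therefore meets some copy of $\M$ in $o(\abs{\M})$ sets.

  Starting from the empty family, add such copies as long as the union has size at most $m-\abs{\M}$. This uses at most $(1+o(1))m/\abs{\M}$ copies. Fewer than $\abs{\M}$ sets are still missing. Take them from at most two further copies, using only sets of size $R$ if $\rho\to0$. This adds at most $2\abs{N(\M)}$ boundary vertices if $\rho=\Omega(1)$, and at most $2\abs{N(\M)\setminus\cS(R)}$ if $\rho\to0$. By \eqref{eqn:interior}, this is $O(\rho\abs{\M})=o(g_*m)$ in both cases. Hence $b(m)\le(1+\eps+o(1))g_*m$.
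\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}(iii) and Theorem~\ref{thm:order}]
  In (iii) we eventually have $m\le\binom nR$, so $b(m)\le\KK_R(m)$.

  We turn to Theorem~\ref{thm:order}. There is an absolute constant $c_1\in(0,1)$ such that, whenever $\gamma\le c_1R$, $b(m)$ is at most twice the expression in Theorem~\ref{thm:main}(i). Otherwise we would find a sequence contradicting (i), in which $R\to\infty$ because $\gamma\ge\log2$. In this range $b(m)=O(\rho\sqrt{\gamma/R})m$, which suffices since $k\le n+1$.

  Now let $\gamma>c_1R$. If $m\le\binom nR$, then $b(m)\le\KK_R(m)\le4Rm/k$ by Lemma~\ref{lem:KK}. If $m>\binom nR$, then $c_1R<\gamma<\log(R+1)$, which bounds $R$. The inequality $\abs{\B}\ge2m>2\binom nR$ then bounds $n$. So only finitely many triples remain, and they are absorbed by the constant.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:parameters}}\label{sec:parameters}

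\begin{proof}
  Write $M(n,R):=\E\abs{X}=pn$. This mean is nondecreasing in $R$. It is also nondecreasing in $n$ for $n\ge R$, because $\binom{n+1}r/\binom nr$ increases with $r$.

  (a) Clearly $M(n,R)\le\min(R,n/2)$. Since $\binom nr\le\binom n{R-r}$ for $r\le R/2$, we have $M(n,R)\ge R/2$. Put $R':=\min(R,\floor{n/2})\ge\rho n-1$. The ball $\B_{2R'}(R')$ fills at least half of its cube, so the mean of $(R'-\abs{X})^2$ over it is at most $R'$. Hence $M(n,R)\ge M(2R',R')\ge R'-\sqrt{R'}$.

  (b) We have $q\abs{\B}=\abs{\B_{n-1}(R)}$ and $p\abs{\B}=\abs{\B_{n-1}(R-1)}$. This gives $qv_0+pv_1=v$ and $v_1=q/p\le2n/R\le4u$. In particular $1+v_0=v/q$ and $1+v_1=1/p$. Moreover,
  \[
    \frac1{1+v_0}-\frac1{1+v_1}=\frac{M(n,R+1)-M(n,R)}n.
  \]
  For $X'$ uniform in $\B_{n+1}(R+1)$, symmetry shows that the covariance of $\abs{X'}$ and $1_{n+1\in X'}$ is $\operatorname{Var}\abs{X'}/(n+1)\ge0$. Comparing the two conditional means of $\abs{X'}$, we get $1+M(n,R)\ge M(n,R+1)$. So the displayed difference lies in $[0,1/n]$, and $0\le v_1-v_0\le(1+v_0)(1+v_1)/n=v/(pqn)$.

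  (c) and (d) By (a) and (b),
  \[
    v-v_0=p(v_1-v_0)\le2v/n\qquad\text{and}\qquad v_1-v=q(v_1-v_0)\le2v/R.
  \]
  If $R=n$, then $u=u_0=u_1=1$. Otherwise $u_0=n/(R+1)$ and $u_1=n/R$, which gives the rest of (c). In that case $(1-t)u_0+tu_1$ increases with $t$ and equals $u$ at $t=R/n$.
\end{proof}

\section{Proof of Lemma~\ref{lem:variational}}\label{sec:variational}

\begin{proof}
  The quadratic upper bound on $d$ and the definition of $c$ give
  \begin{equation}\label{eqn:chi}
    F(\lambda)\le\frac{(\lambda_1-\rho)(\rho-\lambda_0)}{\rho(1-\rho)},\qquad\lambda_1-\lambda_0\le c(\lambda),\qquad1-\lambda_1=\frac{1-\lambda_0}{1+c(\lambda)}.
  \end{equation}

  (a) Since $\gamma/n=\Omega(\rho)$, \eqref{eqn:chi} gives $g_*=\Omega(\rho)$. For the other direction, put $\ell:=R+\floor{k/3}$, so that $R<\ell<n$ for large $R$. The pair $\lambda:=(0,R/\ell)$ has $c(\lambda)=R/\floor{k/3}=O(\rho)$, and
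  \[
    nF(\lambda)=nH(\rho)-\ell H(R/\ell)\ge\log\abs{\B}-\log\binom\ell R-O(\log R).
  \]
  This is at least $\gamma$, because $m/\binom\ell R\ge((R+k-1)/\ell)^R=e^{\Omega(R)}$.

  (b) The first assertions follow from \eqref{eqn:chi}. Keep $\lambda_0$ fixed, and raise $\lambda_1$ until $c(\lambda)$ has grown by the factor $1+\eps$. By the last identity in \eqref{eqn:chi}, $\lambda_1$ grows by $\Omega(\eps\rho)$, and it remains $O(\rho)$. Since $d''(x)\ge1/x$, throughout this process
  \[
    \frac{\partial F}{\partial\lambda_1}=\frac{\rho-\lambda_0}{(\lambda_1-\lambda_0)^2}\Bigl(d(\lambda_0)-d(\lambda_1)-(\lambda_0-\lambda_1)d'(\lambda_1)\Bigr)\ge\frac{\rho-\lambda_0}{2\lambda_1}=\Omega(1).
  \]

  (c) Suppose $\lambda_0+\lambda_1>1$, and put $\lambda':=(1-\lambda_1,1-\lambda_0)$. This is a pair, since $1-\lambda_1<\lambda_0<\rho\le1/2$. It satisfies $c(\lambda')=(\lambda_1-\lambda_0)/\lambda_0<c(\lambda)$. The affine function $P$ that agrees with $H$ at $\lambda_0$ and $\lambda_1$ is decreasing, because $\lambda_1>1-\lambda_0>1/2$. Hence $F(\lambda')=H(\rho)-P(1-\rho)\ge H(\rho)-P(\rho)=F(\lambda)$.

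  (d) With $\psi(x):=x\log x$, we have $d(x)=\rho\,\psi(x/\rho)+(1-\rho)\,\psi\bigl(\frac{1-x}{1-\rho}\bigr)$. The function $\psi$ is bounded and uniformly continuous on bounded intervals. This handles the first term, and also the second if $\rho=\Omega(1)$. If $\rho\to0$, the second term is $O(1)$-Lipschitz for $x=O(\rho)$.
\end{proof}

\end{document}
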